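\documentclass[10pt,a4paper]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bra}[1]{\langle\,#1\,|}
\newcommand{\ket}[1]{|\,#1\,\rangle}
\newcommand{\moy}[1]{\langle\,#1\,\rangle}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sd}{\mathsf d}
\newcommand{\EE}{\underline{\mathbf E}_m^{\boldsymbol{\epsilon'},\boldsymbol{\epsilon}}}

\begin{document}

\begin{center}
\textbf{\Large On the elementary blocks of the open XXZ chain with a gauge invariant boundary condition: a direct derivation}

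\vspace{20pt}
Claude. Autonomous unpublished manuscript
\vspace{20pt}
\end{center}

\begin{abstract}
We study the open XXZ spin chain with a general non-longitudinal field at site $N$ and the gauge invariant field at site 1. Niccoli and Terras recently expressed all the elementary blocks of its finite-volume correlation functions as multiple sums of determinants. We give a short proof of their theorem, starting from Sklyanin's commutation relations. We first show how a boundary Bethe state decomposes when the first site of the chain is removed. Iterating this rule and its inverse gives the action of every local operator. We then obtain the scalar products, for any number of roots, from Cramer's rule. The proof needs no separation of variables, no gauge transformed algebra, no decomposition into bulk states and no solution of the inverse problem. It also fixes the signs in the formula.
\end{abstract}

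\tableofcontents

\section{Introduction}

The algebraic study of open XXZ chains goes back to Sklyanin \cite{Skl88}. For longitudinal boundary fields, the elementary blocks of the correlation functions, i.e.\ the mean values of a basis of operators on the first $m$ sites, were obtained in this framework in \cite{KitKMNST07}. The method is to expand a boundary Bethe state over bulk Bethe states, to act on these by means of the bulk inverse problem, and to resum the result into boundary states.

For non-longitudinal fields, Separation of Variables (SoV) gives the spectrum \cite{Nic12,KitMN14} and the scalar products \cite{KitMNT18}. In \cite{NicT22,NicT23}, the method of \cite{KitKMNST07} was carried over to the Vertex-IRF transformed algebra, which gave the blocks that preserve the number of Bethe roots. More recently, the one-point functions of the boundary spins were computed for unconstrained fields in \cite{BarBR26}.

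In \cite{NicT26}, Niccoli and Terras considered the chain with a general field at site $N$ and the field $\sinh\eta\,\sigma^z_1$ at site 1, which they call gauge invariant. This model is also known as the one-boundary Temperley-Lieb chain \cite{Doi04,NicRG05}. Their main theorem, Theorem~4.2 of \cite{NicT26}, gives {\em all} its elementary blocks in finite volume. Their proof, which is the only one we know of, has three parts. The eigenstates are built in a family of SoV bases and identified with gauged Bethe states. The action of local operators is obtained as a limit of the gauged action of \cite{NicT22,NicT23}, and so rests on the boundary-bulk decomposition and on the inverse problem. Finally, the scalar products are obtained from the determinant identities of \cite{KitMNT18} and from a quantum Wronskian relation.

The purpose of this paper is to prove the same theorem without these tools. Everything is deduced from one formula, the action of a diagonal entry of the boundary monodromy matrix on a Bethe state. At a shifted inhomogeneity parameter, this formula relates the Bethe states of two chains whose lengths differ by one. The local operators of \cite{NicT26} turn out to be products of the vectors which occur in this relation and of the dual covectors. Hence their action is found by removing $m$ sites and putting them back, and this is the main new step. At a generic point, the same formula gives a linear system for the scalar products.

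Several of the ideas we use are known. Splitting a Bethe state between two parts of a chain is due, in the bulk case, to Izergin and Korepin \cite{IzeK84}, and the reduction at an inhomogeneity parameter to Korepin \cite{Kor82}. The reference state is made of Baxter's vectors \cite{Bax73}, as in \cite{CaoLSW03,NicT22}. The linear system for the scalar products, its solution by minors, and its normalisation at infinity follow Belliard and Slavnov \cite{BelS19}, see also \cite{BelPS21} for open chains. The basis of local operators and the final formula are those of \cite{NicT22,NicT26}. The only results used without proof are the commutativity of the transfer matrices and the relations \eqref{parity}--\eqref{AB} of the reflection algebra.

Section~\ref{sec-model} recalls these relations. In Section~\ref{sec-states}, we construct the Bethe states and show how to remove or add a site. In Section~\ref{sec-blocks}, we compute the action of the local operators and the scalar products, and combine them into Theorem~\ref{th-main}. Remark~\ref{rem-compare} compares our statement with that of \cite{NicT26}, in which a sign has to be corrected. We conclude in Section~\ref{sec-concl}.

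\section{The open spin-1/2 XXZ chain and its reflection algebra}
\label{sec-model}

The space of states is $\otimes_{n=1}^N\mathcal H_n$, where $\mathcal H_n\simeq\mathbb C^2$ has basis $e_1,e_2$. The anisotropy is $\cosh\eta$, with $\sinh\eta\neq0$, and the inhomogeneity parameters are $\xi_1,\dots,\xi_N$. We set
\begin{equation}
 \zeta_n=\xi_n-\tfrac\eta2,\qquad z(u)=\sinh^2u,\qquad \chi(u)=\frac{e^u}{\sinh u}=1+\coth u,
\end{equation}
and we shall constantly use that $z(u)-z(v)=\sinh(u-v)\sinh(u+v)$. The R-matrix and the boundary matrix at site $N$ are
\begin{align}
 &R(u)=\begin{pmatrix}\sinh(u+\eta)&0&0&0\\0&\sinh u&\sinh\eta&0\\0&\sinh\eta&\sinh u&0\\0&0&0&\sinh(u+\eta)\end{pmatrix},\\
 &K_-(u+\tfrac\eta2)=\frac1{\sinh\varsigma_-}
 \begin{pmatrix}\sinh(\varsigma_-+u)&\kappa_-e^{\tau_-}\sinh2u\\ \kappa_-e^{-\tau_-}\sinh2u&\sinh(\varsigma_--u)\end{pmatrix}.
\end{align}
Here $\kappa_-\ne0$, and $\varphi_-,\psi_-$ are defined by $2\kappa_-\sinh\varphi_-\cosh\psi_-=\sinh\varsigma_-$ and $2\kappa_-\cosh\varphi_-\sinh\psi_-=\cosh\varsigma_-$. We fix a sign $\varepsilon$ and define $\theta$, $y$ and $g$ by
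\begin{equation}
 \theta=\varepsilon(\varphi_-+\psi_-),\quad e^{\eta y}=\varepsilon\,e^{-\tau_--\theta},\quad
 g(u+\tfrac\eta2)=\frac{\sinh(u+\varepsilon\varphi_-)\cosh(u+\varepsilon\psi_-)}{\sinh(\varepsilon\varphi_-)\cosh\psi_-}.
\end{equation}

For $0\le n\le N$, the boundary monodromy matrix $\mathcal U_n$ of the sites $n+1,\dots,N$, with auxiliary space $a$, is given by $\mathcal U_N=K_-$ and
\begin{equation}\label{U-rec}
 \mathcal U_{n-1}(u)=R_{an}(u-\zeta_n-\eta)\ \mathcal U_n(u)\ R_{an}(u+\zeta_n),\qquad
 \mathcal U_n=\begin{pmatrix}\mathcal A_n&\mathcal B_n\\ \mathcal C_n&\mathcal D_n\end{pmatrix}.
\end{equation}
With the gauge invariant condition at site 1, the commuting transfer matrices are
\begin{equation}
 \mathcal T(u)=e^{u+\eta/2}\mathcal A_0(u)+e^{-u-\eta/2}\mathcal D_0(u).
\end{equation}
The entries of each $\mathcal U_n$ satisfy the standard relations \cite{Skl88,Nic12}
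\begin{align}
 &\sinh(2u)\,\mathcal D(u)=\sinh\eta\,\mathcal A(u)+\sinh(2u-\eta)\,\mathcal A(-u),\label{parity}\\
 &[\mathcal B(u),\mathcal B(v)]=0,\qquad \sinh(2u-\eta)\,\mathcal B(-u)=-\sinh(2u+\eta)\,\mathcal B(u),\\
 &\mathcal A(u)\,\mathcal B(v)=\frac{z(u-\eta)-z(v)}{z(u)-z(v)}\,\mathcal B(v)\,\mathcal A(u)\notag\\
 &\hspace{2.4cm}+\frac{\sinh\eta\,\sinh(2v-\eta)}{\sinh 2v}\,\mathcal B(u)
 \left[\frac{\mathcal A(v)}{\sinh(u-v)}-\frac{\mathcal A(-v)}{\sinh(u+v)}\right].\label{AB}
\end{align}
We shall work with the rescaled operators
\begin{equation}
 \sa_n(u)=\frac{e^{-u-\eta/2}\,\mathcal A_n(-u)}{\sinh(2u+\eta)},\qquad \sfb_n(u)=\frac{\mathcal B_n(u)}{\sinh(2u-\eta)}=\sfb_n(-u).
\end{equation}
In particular $\sfb_N=\kappa_-e^{\tau_-}/\sinh\varsigma_-$ is a non-zero constant. By \eqref{parity},
\begin{equation}\label{T-a}
 \frac{\mathcal T(u)}{\rho(u)}=\frac{\sa_0(u)-\sa_0(-u)}{\sinh2u},\qquad \rho(u)=\sinh(2u+\eta)\sinh(2u-\eta).
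\end{equation}

Multiplying out \eqref{U-rec}, we see that $\sfb_{n-1}$ is triangular as a matrix on $\mathcal H_n$:
\begin{equation}\label{triang}
 \sfb_{n-1}(u)=\begin{pmatrix}\big(z(u)-z(\zeta_n)\big)\,\sfb_n(u)&0\\ \star&\big(z(u)-z(\zeta_n+\eta)\big)\,\sfb_n(u)\end{pmatrix},
\end{equation}
with $\star=\sinh\eta\,[\sinh(u-\zeta_n-\eta)\,\mathcal A_n(u)+\sinh(u+\zeta_n)\,\mathcal D_n(u)]/\sinh(2u-\eta)$. Taking $u=-\zeta_n$ gives
\begin{equation}\label{b-zeta}
 \sfb_{n-1}(\zeta_n)=\sinh\eta\,\sinh(2\xi_n)\begin{pmatrix}0&0\\ e^{\xi_n}\sa_n(\zeta_n)&-\sfb_n(\zeta_n)\end{pmatrix}.
\end{equation}
Finally, when $u\to+\infty$, the terms of $\mathcal B_0(u)$ which contain an off-diagonal entry of an R-matrix are subleading. Only the diagonal entries in \eqref{triang} then remain, so that
\begin{equation}\label{b-asym}
 z(u)^{-N}\,\sfb_0(u)\longrightarrow \sfb_N\,\mathrm{Id}.
\end{equation}

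Some intermediate statements will be made under the genericity condition
\begin{equation}\label{generic}
 \sinh(l\eta)\neq0\ \ (l\ge1),\qquad 2\xi_j,\ \xi_j\pm\xi_k\notin\eta\mathbb Z+i\pi\mathbb Z\ \ (j\ne k),\qquad g(-\zeta_j)\neq0 .
\end{equation}
It holds on a dense set of values of $(\eta,\xi_1,\dots,\xi_N)$, and it is not needed in the final result.

\section{The gauge invariant case: Bethe states and eigenstates}
\label{sec-states}

For a tuple $\bmu=(\mu_1,\dots,\mu_{|\bmu|})$, we set $P_\bmu(u)=\prod_j\big(z(\mu_j)-z(u)\big)$. A sum over $\nu\in\pm\bmu$ runs over the $2|\bmu|$ points $\pm\mu_j$, and $\bmu\setminus\nu$ is obtained by deleting the corresponding entry $\mu_j$. Identities involving $\bmu$ are proved for generic $\bmu$. They extend by continuity wherever their coefficients are regular.

\subsection{Action of the reflection algebra on Bethe states}

Let
\begin{equation}
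 w(u,X)=\begin{pmatrix}e^u\\ e^{\eta X}\end{pmatrix},\qquad v_n(X)=w(-\xi_n,X)\in\mathcal H_n,\qquad y_n(j)=y+n-N+2j .
\end{equation}
The Bethe states of the sites $n+1,\dots,N$ are
\begin{equation}
 \Psi_n(\bmu)=\prod_j\sfb_n(\mu_j)\ \omega_n,\qquad \omega_n=\bigotimes_{k>n}v_k\big(y_k(0)\big).
\end{equation}
We also define
\begin{equation}\label{def-d}
 \sd_n(u)=\frac{g(-u)}{\sinh(2u+\eta)}\prod_{k=n+1}^N\sinh(u+\zeta_k)\sinh(u-\zeta_k-\eta),
\end{equation}
and, for $\nu\in\pm\bmu$,
\begin{equation}\label{def-c}
 c_n(\nu|\bmu)=\Res_{u=\nu}\ \sd_n(u)\frac{P_\bmu(u+\eta)}{P_\bmu(u)}
 =-\frac{\sd_n(\nu)\,P_\bmu(\nu+\eta)}{\sinh(2\nu)\,P_{\bmu\setminus\nu}(\nu)} .
\end{equation}

\begin{proposition}\label{prop-a}
For $0\le n\le N$,
\begin{multline}\label{act-a}
 \big[\sa_n(u)-e^{\eta y_n(|\bmu|)}\,\sfb_n(u)\big]\Psi_n(\bmu)\\
 =\sd_n(u)\frac{P_\bmu(u+\eta)}{P_\bmu(u)}\,\Psi_n(\bmu)
 +\sfb_n(u)\sum_{\nu\in\pm\bmu}\chi(\nu-u)\,c_n(\nu|\bmu)\,\Psi_n(\bmu\setminus\nu).
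\end{multline}
\end{proposition}

\begin{proof}
We start with $\bmu=\emptyset$. Comparing components, one finds
\begin{align}
 &R(u-v)\ w(u,X)\otimes w(v,X+1)=\sinh(u-v+\eta)\ w(u,X+1)\otimes w(v,X),\label{Rw}\\
 &K_-(u+\tfrac\eta2)\ w(u,y)=e^u\,g(u+\tfrac\eta2)\ w(-u,y).\label{Kw}
\end{align}
For \eqref{Kw}, note that, at the point $u+\frac\eta2$, the differences $g-e^{u}(K_-)_{11}$ and $g-e^{-u}(K_-)_{22}$ are respectively $\varepsilon e^{-\theta}$ and $\varepsilon e^{\theta}$ times $\kappa_-\sinh 2u/\sinh\varsigma_-$. In \eqref{U-rec}, we apply \eqref{Rw} to the right R-matrix, and \eqref{Rw} with its two tensor factors exchanged to the left one. Descending induction on $n$, starting from \eqref{Kw}, gives
\begin{multline*}
 \mathcal U_n(u+\tfrac\eta2)\ w(u,y_n(0))\otimes\omega_n\\
 =e^u g(u+\tfrac\eta2)\prod_{k>n}\sinh(u+\xi_k+\eta)\sinh(u-\xi_k+\eta)\ w(-u,y_n(0))\otimes\omega_n .
\end{multline*}
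The first auxiliary component of this identity, with $u$ replaced by $-u-\frac\eta2$, reads
\begin{equation}\label{vac}
 \sa_n(u)\,\omega_n=\big[\sd_n(u)+e^{\eta y_n(0)}\,\sfb_n(u)\big]\,\omega_n .
\end{equation}

We now drop the index $n$, write $\sfb(\bmu)=\prod_j\sfb(\mu_j)$, and set $G_\bmu(\nu)=\chi(\nu-u)P_\bmu(\nu+\eta)/P_\bmu(\nu)$. Recall that if a rational function $F$ of $e^{2\nu}$ has finite limits at $\nu\to\pm\infty$, the sum of its residues modulo $i\pi$ is $\frac12[F(+\infty)-F(-\infty)]$. We claim that
\begin{equation}\label{a-bb}
 \sa(u)\,\sfb(\bmu)=\sum_{\nu\in\{u\}\cup\pm\bmu}\big(\Res_\nu G_\bmu\big)\ \sfb(\bmu\cup u\setminus\nu)\ \sa(\nu).
\end{equation}
For $|\bmu|=1$ this is \eqref{AB}. To add an entry $v$, multiply \eqref{a-bb} on the right by $\sfb(v)$ and use the case $|\bmu|=1$. The terms ending in $\sa(\nu)$ acquire the required factor $P_v(\nu+\eta)/P_v(\nu)$. The terms ending in $\sa(v')$, $v'=\pm v$, are also the required ones, because
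\begin{equation*}
 \sum_{\nu\in\{u\}\cup\pm\bmu}\chi(v'-\nu)\,\Res_\nu G_\bmu=G_\bmu(v').
\end{equation*}
Indeed, $\chi(v'-\nu)G_\bmu(\nu)$ vanishes at $\nu\to\pm\infty$, and its only other pole is $v'$. This proves \eqref{a-bb}.

Apply \eqref{a-bb} to $\omega_n$ and insert \eqref{vac}. The terms in $\sd_n$ give the right hand side of \eqref{act-a}. The remaining terms add up to $e^{\eta y_n(0)}\sfb(u)\Psi_n(\bmu)$ times the sum of all the residues of $G_\bmu$, which is $e^{2\eta|\bmu|}$.
\end{proof}

For a polynomial $P$ in $z(u)$, let
\begin{equation}
 (\mathcal YP)(u)=\frac{\sd_0(u)\,P(u+\eta)-\sd_0(-u)\,P(u-\eta)}{\sinh2u}.
\end{equation}

\begin{corollary}\label{cor-T}
Let $\bmu^{(j)}$ be the tuple $(\mu_0,\dots,\mu_n)$ with $\mu_j$ deleted. Then
\begin{equation}\label{act-T}
 \frac{\mathcal T(\mu_0)}{\rho(\mu_0)}\,\Psi_0(\bmu^{(0)})=\sum_{j=0}^n\frac{(\mathcal YP_{\bmu^{(0)}})(\mu_j)}{P_{\bmu^{(j)}}(\mu_j)}\ \Psi_0(\bmu^{(j)}).
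\end{equation}
\end{corollary}

\begin{proof}
Insert \eqref{act-a} into \eqref{T-a}, with $u=\mu_0$. The terms $e^{\eta y_0(n)}\sfb_0(\pm u)$ cancel since $\sfb_0$ is even. The other terms are combined by $\chi(\nu-u)-\chi(\nu+u)=\sinh(2u)/(z(\nu)-z(u))$.
\end{proof}

\subsection{Removing and adding a site}

\begin{proposition}\label{prop-site}
Assume \eqref{generic}. For $1\le n\le N$, set $v=v_n(y_n(|\bmu|))$ and
\begin{equation}
 Z_n(\bmu)=\sinh\eta\,\sinh(2\xi_n)\,\sd_n(\zeta_n)\,P_\bmu(\zeta_n+\eta).
\end{equation}
Then the site $n$ is removed by
\begin{equation}\label{remove}
 \Psi_{n-1}(\bmu)=P_\bmu(\zeta_n)\Big[v\otimes\Psi_n(\bmu)+\sum_{\nu\in\pm\bmu}\chi(\nu-\zeta_n)\,c_n(\nu|\bmu)\ e_2\otimes\Psi_n(\bmu\setminus\nu)\Big],
\end{equation}
and, with $\bmu'=\bmu\cup\zeta_n$, it is added by
\begin{align}
 &Z_n(\bmu)\ e_2\otimes\Psi_n(\bmu)=\Psi_{n-1}(\bmu'),\label{add2}\\
 &Z_n(\bmu)\ v\otimes\Psi_n(\bmu)=-\sum_{\nu\in\pm\bmu'}\frac{e^{\nu-\zeta_n}\,c_{n-1}(\nu|\bmu')}{\sinh(\nu-\zeta_n+\eta)}\ \Psi_{n-1}(\bmu'\setminus\nu).\label{add1}
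\end{align}
\end{proposition}

\begin{proof}
By \eqref{b-zeta} and \eqref{vac}, $\sfb_{n-1}(\zeta_n)\,\omega_{n-1}=Z_n(\emptyset)\,e_2\otimes\omega_n$. Applying $\prod_j\sfb_{n-1}(\mu_j)$ and using \eqref{triang}, we get \eqref{add2}.

The first row of \eqref{triang} shows that $\Psi_{n-1}(\bmu)=P_\bmu(\zeta_n)[v\otimes\Psi_n(\bmu)+e_2\otimes\Xi]$ for some vector $\Xi$. We apply $\sfb_{n-1}(\zeta_n)$ to this equality, using \eqref{add2} on the left and \eqref{b-zeta} on the right:
\begin{equation*}
 \sd_n(\zeta_n)\frac{P_\bmu(\zeta_n+\eta)}{P_\bmu(\zeta_n)}\,\Psi_n(\bmu)
 =\big[\sa_n(\zeta_n)-e^{\eta y_n(|\bmu|)}\sfb_n(\zeta_n)\big]\Psi_n(\bmu)-\sfb_n(\zeta_n)\,\Xi .
\end{equation*}
By \eqref{triang} and \eqref{generic}, $\sfb_n(\zeta_n)$ is triangular with non-zero diagonal entries, hence invertible. Comparison with \eqref{act-a} at $u=\zeta_n$ therefore determines $\Xi$, and gives \eqref{remove}.

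Finally, solve \eqref{remove} for $v\otimes\Psi_n(\bmu)$, and apply \eqref{add2} to each $\bmu\setminus\nu$, noting that $Z_n(\bmu)/Z_n(\bmu\setminus\nu)=z(\nu)-z(\zeta_n+\eta)$. The result is \eqref{add1}, as one sees by taking residues in
\begin{equation*}
 \frac{e^{u-\zeta_n}\,\sd_{n-1}(u)}{\sinh(u-\zeta_n+\eta)}\,\frac{P_{\bmu'}(u+\eta)}{P_{\bmu'}(u)}
 =\big(z(u)-z(\zeta_n+\eta)\big)\,\chi(u-\zeta_n)\,\sd_n(u)\,\frac{P_\bmu(u+\eta)}{P_\bmu(u)} .
\end{equation*}
In particular, the residue is $-Z_n(\bmu)/P_\bmu(\zeta_n)$ at $u=\zeta_n$, and zero at $u=-\zeta_n$.
\end{proof}

\subsection{Transfer matrix eigenstates}
\label{sec-eigen}

Let $\tau(u)$ be an eigenvalue of $\mathcal T(u)$, and let $Q=P_\bla$, with $\bla=(\lambda_1,\dots,\lambda_M)$, solve the homogeneous $TQ$-equation
\begin{equation}\label{TQ}
 \frac{\tau(u)\,Q(u)}{\rho(u)}=(\mathcal YQ)(u)=W(u)+W(-u),\qquad W(u)=\frac{\sd_0(u)\,Q(u+\eta)}{\sinh2u}.
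\end{equation}
This is the $TQ$-equation of \cite{NicT26}, whose coefficient is $\mathbf A^{\mathrm{(Inv)}}_\varepsilon(-u)=\rho(u)\,\sd_0(u)/\sinh2u$. The Gaudin matrix is the symmetric $M\times M$ matrix
\begin{equation}\label{Gaudin}
 \mathcal N_{j,k}=\delta_{j,k}\,\partial_u\log\frac{W(u)}{W(-u)}\Big|_{u=\lambda_j}+\mathsf K(\lambda_j-\lambda_k)-\mathsf K(\lambda_j+\lambda_k),
\end{equation}
where $\mathsf K(u)=\coth(u-\eta)-\coth(u+\eta)$. We assume the following.
\begin{itemize}
\item[(H1)] The eigenvalue is simple: $\tau(u_0)$ is an algebraically simple eigenvalue of $\mathcal T(u_0)$ for some $u_0$.
\item[(H2)] The Gaudin matrix is well defined and invertible: the points $\pm\lambda_j$ are distinct modulo $i\pi$, $Q(\lambda_j\pm\eta)\ne0$, $\sd_0(\pm\lambda_j)\neq0$, and $\det\mathcal N\neq0$.
\end{itemize}
This is the setting of Theorem~4.2 of \cite{NicT26}, which concerns a transfer matrix with simple spectrum and whose formula contains $\mathcal N^{-1}$.

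By (H1), the left and right eigenstates $\bra Q$ and $\ket Q$ are unique up to normalisation, and $\moy{Q\,|\,Q}\neq0$. By \eqref{TQ} and (H2), the roots satisfy the Bethe equations
\begin{equation}\label{Bethe}
 W(-\lambda_j)=-W(\lambda_j)\neq0 .
\end{equation}
Hence only the term $j=0$ survives in \eqref{act-T} when $\bmu^{(0)}=\bla$, so that $\mathcal T(u)\Psi_0(\bla)=\tau(u)\Psi_0(\bla)$. By \eqref{triang}, the component of $\Psi_0(\bla)$ along $e_1^{\otimes N}$ is $\sfb_N^M\prod_ne^{-\xi_n}Q(\zeta_n)$, which is non-zero since $\sd_0(\pm\lambda_j)\ne0$. Thus $\ket Q$ is proportional to $\Psi_0(\bla)$.

\section{The gauge invariant case: computation of the elementary blocks}
\label{sec-blocks}

In this section we use the antisymmetric normalisation of the Bethe states,
\begin{equation}
 \Phi(\bmu)=\frac{V(\bmu)}{\prod_jW(\mu_j)}\,\Psi_0(\bmu),\qquad V(\bmu)=\prod_{j<k}\big(z(\mu_j)-z(\mu_k)\big).
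\end{equation}

\subsection{Action of local operators on Bethe states}

Let $1\le m\le N$ and $\boldsymbol\epsilon,\boldsymbol{\epsilon'}\in\{1,2\}^m$. As in \cite{NicT26}, we set $x=y+2M+1-N$ and
\begin{equation}\label{def-x}
 x_n=x+1-\sum_{r\le n}(-1)^{\epsilon_r},\qquad \bar x_n=x_n-2+2\sum_{r>n}(\epsilon'_r-\epsilon_r),\qquad \tilde m=\sum_{r=1}^m(\epsilon'_r-\epsilon_r).
\end{equation}
The basis of local operators of \cite{NicT26} is $\EE=\prod_{n=1}^mE_n^{\epsilon'_n,\epsilon_n}(\xi_n|x_n,\bar x_n)$. Each factor has rank one, namely $E_n^{\epsilon',\epsilon}(\xi_n|x_n,\bar x_n)=\ket{\epsilon'}_n\,{}_n\bra{\epsilon}$ with
\begin{equation}\label{local}
 \ket1_n=e^{-\eta\bar x_n}v_n(\bar x_n),\quad \ket2_n=e_2,\quad
 {}_n\bra1=\big(e^{\xi_n+\eta x_n},\,0\big),\quad {}_n\bra2=\big(-e^{\xi_n+\eta x_n},\,1\big).
\end{equation}

Let $i_1<\dots<i_s$ be the sites at which $\epsilon_i=2$, and $i_{s+1}>\dots>i_{\bar s}$ those at which $\epsilon'_i=1$, so that $\bar s=m-\tilde m$. We put $\lambda_{M+j}=\zeta_{m+1-j}$ for $1\le j\le m$. The symbol $\sum_{\mathbf j,\boldsymbol\sigma}$ denotes the sum over pairwise distinct indices $j_1,\dots,j_{\bar s}$ and signs $\sigma_1,\dots,\sigma_{\bar s}$ such that
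\begin{equation}
 1\le j_p\le M\ \ (p\le s),\qquad 1\le j_p\le M+m\ \ (p>s),\qquad \sigma_p=+\ \text{ if }j_p>M,
\end{equation}
and we write $\nu_p=\sigma_p\lambda_{j_p}$. In the rest of this subsection, the site indices $k$ and $n$ run over $\{1,\dots,m\}$. We define
\begin{align}
 &D=\prod_{k<n}\sinh(\xi_n-\xi_k)\prod_{k\le n}\sinh(\xi_k+\xi_n),\\
 &F_p(\nu)=e^{\nu-\zeta_{i_p}}\prod_k\sinh(\nu+\zeta_k+\eta)\prod_{k<i_p}\sinh(\nu-\zeta_k)\notag\\
 &\hspace{3cm}\times\begin{cases}
 e^{-\eta x_{i_p}}\prod_{k>i_p}\sinh(\nu-\zeta_k-\eta)&\text{if }p\le s,\\[1mm]
 e^{-\eta\bar x_{i_p}}\prod_{k>i_p}\sinh(\nu-\zeta_k+\eta)&\text{if }p>s,
 \end{cases}\\
 &H(\boldsymbol\nu)=\frac{\prod_ne^{\eta x_n}}{D}\ \frac{\prod_{p=1}^{\bar s}F_p(\nu_p)}{\prod_{p<p'}\sinh(\nu_p-\nu_{p'}-\eta)\,\sinh(\nu_p+\nu_{p'}+\eta)}.\label{def-H}
\end{align}
Finally, $\Lambda_p$ is the tuple $(\lambda_1,\dots,\lambda_{M+m})$ with $\lambda_{j_1},\dots,\lambda_{j_p}$ deleted, and $\sgn(\mathbf j)$ is the sign of the permutation which turns $\Lambda_0$ into $(\Lambda_{\bar s},\lambda_{j_{\bar s}},\dots,\lambda_{j_1})$.

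\begin{proposition}\label{prop-act}
Assume \eqref{generic}. For generic $\bla$, not subject to the Bethe equations, and with $W$ defined from $Q=P_\bla$ as in \eqref{TQ},
\begin{equation}\label{act-E}
 \EE\,\Phi(\bla)=(-1)^{s+m+m\bar s}\sum_{\mathbf j,\boldsymbol\sigma}\sgn(\mathbf j)\,\prod_{p=1}^{\bar s}\frac{W(\nu_p)}{W(\lambda_{j_p})}\ H(\boldsymbol\nu)\ \Phi(\Lambda_{\bar s}).
\end{equation}
\end{proposition}

\begin{proof}
We contract $\Psi_0(\bla)$ with the covectors \eqref{local} at the sites $1,\dots,m$, and then put back the vectors at the sites $m,\dots,1$. Let $k_n=\#\{r\le n:\epsilon_r=2\}$. The definition \eqref{def-x} can be rewritten as
\begin{equation*}
 x_n=y_n(M-k_n+1),\qquad \bar x_n=y_n\Big(M-k_n+\sum_{r>n}(\epsilon'_r-\epsilon_r)\Big).
\end{equation*}
We denote by $\bmu$ the current tuple of arguments.
\begin{itemize}
\item When the site $n$ is removed, $|\bmu|=M-k_{n-1}$. Hence, if $\epsilon_n=2$, the covector annihilates the vector $v$ of \eqref{remove}. This step therefore gives the factor $P_\bmu(\zeta_n)$, together with the factor $e^{\eta x_n}$ if $\epsilon_n=1$, or with the deletion of an argument $\nu$, with weight $\chi(\nu-\zeta_n)\,c_n(\nu|\bmu)$, if $\epsilon_n=2$.
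\item When the site $n$ is put back, $|\bmu|=M-s+\sum_{r>n}(\epsilon'_r-1)$, so that $y_n(|\bmu|)=\bar x_n$ and \eqref{add2}--\eqref{add1} apply. This step gives the factor $1/Z_n(\bmu)$ and appends $\zeta_n$. If $\epsilon'_n=1$, it then deletes an argument $\nu$, with weight $-e^{\nu-\zeta_n-\eta\bar x_n}\,c_{n-1}(\nu|\bmu\cup\zeta_n)/\sinh(\nu-\zeta_n+\eta)$.
\end{itemize}
The $p$-th deletion takes place at the site $i_p$, and we call $\nu_p$ the deleted argument. The values $\nu_p=-\zeta_k$ do not contribute, because $\sd_{n-1}(-\zeta_k)=0$ for $k\ge n$. The values $\nu_p=\zeta_k$ with $k<i_p$ do not occur, but they may be included in \eqref{act-E} because $F_p$ vanishes there. It remains to multiply the factors.

First, evaluate the factors $P_\bmu(\zeta_n)$ and $Z_n(\bmu)$ as if nothing had been deleted. By \eqref{def-d},
\begin{equation*}
 Z_n(\bla,\zeta_m,\dots,\zeta_{n+1})=-W(\zeta_n)\sinh(2\xi_n)\,
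 \frac{\prod_{k>n}\sinh(\zeta_k-\zeta_n-\eta)\sinh(\xi_k+\xi_n)}{\prod_{k<n}\sinh(\zeta_n-\zeta_k-\eta)\sinh(\zeta_n+\zeta_k)},
\end{equation*}
so that
\begin{equation}\label{const}
 \prod_n\frac{Q(\zeta_n)}{Z_n(\bla,\zeta_m,\dots,\zeta_{n+1})}=\frac{(-1)^m\,V(\Lambda_0)}{D\ V(\bla)\prod_nW(\zeta_n)} .
\end{equation}

Next, consider the $p$-th deletion. We write $\nu=\nu_p$, $i=i_p$, and
\begin{equation*}
 X_k=z(\nu)-z(\zeta_k),\quad Y_k=z(\nu)-z(\zeta_k+\eta),\quad
 \Pi_p=P_{\Lambda_p}(\nu)\prod_{p'<p}\big(z(\nu_{p'})-z(\nu+\eta)\big).
\end{equation*}
Once $\nu$ is deleted, each later factor $P_\bmu(\zeta_k)$ is divided by $X_k$, and each later factor $1/Z_k(\bmu)$ is multiplied by $Y_k$. We attach these corrections to the weight of the deletion, and display in brackets the value of \eqref{def-c}. For $p\le s$ we obtain
\begin{equation*}
 \chi(\nu-\zeta_i)\bigg[-\frac{W(\nu)}{\Pi_p}\frac{\sd_i(\nu)}{\sd_0(\nu)}\prod_k(-X_k)\bigg]\frac{\prod_kY_k}{\prod_{k>i}X_k}
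 =(-1)^{m+1}e^{\eta x_i}\,\frac{W(\nu)F_p(\nu)}{\Pi_p},
\end{equation*}
and for $p>s$,
\begin{multline*}
 -\frac{e^{\nu-\zeta_i-\eta\bar x_i}}{\sinh(\nu-\zeta_i+\eta)}
 \bigg[-\frac{W(\nu)}{\Pi_p}\frac{\sd_{i-1}(\nu)}{\sd_0(\nu)}\prod_{k<i}(-X_k)\prod_{k\ge i}\big(z(\zeta_k)-z(\nu+\eta)\big)\bigg]\prod_{k<i}Y_k\\
 =(-1)^m\,\frac{W(\nu)F_p(\nu)}{\Pi_p}.
\end{multline*}
Both equalities follow from $\sd_0(\nu)/\sd_n(\nu)=\prod_{k\le n}\sinh(\nu+\zeta_k)\sinh(\nu-\zeta_k-\eta)$. We multiply these expressions by \eqref{const} and by the factors $e^{\eta x_n}$ of the sites with $\epsilon_n=1$. Since $V(\Lambda_0)=\sgn(\mathbf j)\,V(\Lambda_{\bar s})\prod_pP_{\Lambda_p}(\nu_p)$, the result is \eqref{act-E}.
\end{proof}

\subsection{Scalar products of an eigenstate with Bethe states}

We return to the setting of Section~\ref{sec-eigen}, and assume \eqref{generic}. On polynomials in $z(u)$, consider the linear map $\mathcal LP=\mathcal YP-\tau P/\rho$. By \eqref{TQ}, $\mathcal LQ=0$, and more generally
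\begin{equation}\label{L-r}
 \mathcal L(Qr)(u)=W(u)\,[r(u+\eta)-r(u)]+W(-u)\,[r(u-\eta)-r(u)].
\end{equation}
For $k\le M$, we take
\begin{equation}
 r_k(u)=\coth(u-\lambda_k)-\coth(u+\lambda_k)=\frac{\sinh2\lambda_k}{z(u)-z(\lambda_k)} .
\end{equation}
For $l\ge1$, we take for $r_{M+l}$ a polynomial of degree $l$ in $z(u)$ such that
\begin{equation}
 r_{M+l}(u+\tfrac\eta2)-r_{M+l}(u-\tfrac\eta2)=h_l(u),\qquad h_l(u)=\sinh(2u)\Big(\frac{\cosh2u}2\Big)^{l-1}.
\end{equation}
It exists because this difference operator maps $\cosh(2ju)$ to $2\sinh(j\eta)\sinh(2ju)$. The polynomials $Qr_1,\dots,Qr_M$ form a basis of the polynomials of degree less than $M$. For $n\ge M$, the polynomials $Q,Qr_1,\dots,Qr_n$ form a basis of those of degree at most $n$.

Let $f_k=\mathcal L(Qr_k)$ and $t(u)=\coth(u-\frac\eta2)-\coth(u+\frac\eta2)$. From \eqref{L-r}, \eqref{Bethe} and $W(-\zeta_n)=0$, we get, for $j,k\le M$,
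\begin{alignat}{2}
 &\frac{f_k(\lambda_j)}{W(\lambda_j)}=-\mathcal N_{k,j},\qquad&&\frac{f_k(\zeta_n)}{W(\zeta_n)}=-\big[t(\xi_n-\lambda_k)-t(\xi_n+\lambda_k)\big],\label{val1}\\
 &\frac{f_{M+l}(\lambda_j)}{W(\lambda_j)}=h_l(\lambda_j+\tfrac\eta2)+h_l(\lambda_j-\tfrac\eta2),\qquad&&\frac{f_{M+l}(\zeta_n)}{W(\zeta_n)}=h_l(\xi_n).\label{val2}
\end{alignat}
The derivative in \eqref{Gaudin} arises here from the pole of $r_j$ at $\lambda_j$, which has residue 1. When $u\to+\infty$, with $z=z(u)$, we have $h_l(u\pm\frac\eta2)\sim2e^{\pm l\eta}z^l$ and
\begin{equation*}
 W(\pm u)\sim\mp(-1)^M\,\frac{e^{\pm((2M-N)\eta-\theta)}}{4\sinh(\varepsilon\varphi_-)\cosh\psi_-}\ z^{N+M-1}.
\end{equation*}
Hence $f_k=O(z^{N+M-2})$ for $k\le M$, whereas
\begin{equation}\label{f-asym}
 \frac{f_{M+l}(u)}{z^{N+M+l-1}}\longrightarrow(-1)^M\gamma_l,\qquad
 \gamma_l=-\frac{\cosh\big((2M+l-N)\eta-\theta\big)}{\sinh(\varepsilon\varphi_-)\cosh\psi_-}.
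\end{equation}

\begin{proposition}\label{prop-SP}
Assume (H1), (H2) and \eqref{generic}, and let $n=|\bmu|$. If $n<M$, then $\bra Q\,\Psi_0(\bmu)=0$. If $n=M+l$ with $l\ge0$ and $\gamma_1\cdots\gamma_l\neq0$, then
\begin{equation}\label{SP}
 \frac{\bra Q\,\Phi(\bmu)}{\bra Q\,\Phi(\bla)}
 =\frac{(-1)^{l(l-1)/2}\ \sfb_N^{\,l}}{\gamma_1\cdots\gamma_l\ \det(-\mathcal N)}\ \det_{1\le k,j\le n}\left[\frac{f_k(\mu_j)}{W(\mu_j)}\right].
\end{equation}
\end{proposition}

\begin{proof}
Let $S(\bmu)=V(\bmu)\,\bra Q\,\Psi_0(\bmu)$, and take $\mu_0,\dots,\mu_n$ generic. We pair \eqref{act-T} with $\bra Q$. Since $P_{\bmu^{(0)}}(\mu_j)=0$ for $j\neq0$, and $V(\mu_0,\dots,\mu_n)=(-1)^{n-j}V(\bmu^{(j)})P_{\bmu^{(j)}}(\mu_j)$, we find
\begin{equation}\label{system}
 \sum_{j=0}^n(-1)^j\,(\mathcal LP)(\mu_j)\ S(\bmu^{(j)})=0
\end{equation}
for $P=P_{\bmu^{(0)}}$. By symmetry, \eqref{system} holds for every $P_{\bmu^{(k)}}$, and so for every polynomial $P$ of degree at most $n$.

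The functions $f_1,\dots,f_M$ are linearly independent, by \eqref{val1} and (H2). If $n<M$, the map $\mathcal L$ is therefore injective on the polynomials of degree at most $n$. The system \eqref{system} then has rank $n+1$ for generic $\mu_j$, so that $S=0$.

If $n=M+l$, the functions $f_1,\dots,f_n$ are still independent, because of their growth \eqref{f-asym}. The system then has rank $n$. By Cramer's rule, the ratio $S(\bmu)/\det_n[f_k(\mu_j)]$ takes the same value on all the tuples $\bmu^{(0)},\dots,\bmu^{(n)}$. It is thus independent of each of its variables, i.e.\ it is a constant $C_n$. For $l\geq1$, we let $\mu_n\to+\infty$ in $S(\bmu)=C_n\det_n[f_k(\mu_j)]$, and compare the coefficients of $z(\mu_n)^{N+n-1}$ by means of \eqref{b-asym} and \eqref{f-asym}. This gives
\begin{equation*}
 (-1)^{n-1}\,\sfb_N\,C_{n-1}=(-1)^M\gamma_l\,C_n .
\end{equation*}
Since $\bra Q\,\Phi(\bla)=C_M\det(-\mathcal N)$ by \eqref{val1}, the formula \eqref{SP} follows.
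\end{proof}

\subsection{The elementary blocks of the finite chain}

For $j\le M$ and $k\le m$, let
\begin{equation}
 \mathcal G_{j,k}=\sum_{j'=1}^M(\mathcal N^{-1})_{j,j'}\big[t(\xi_k-\lambda_{j'})-t(\xi_k+\lambda_{j'})\big].
\end{equation}
When $\tilde m\ge0$, we define the $m\times m$ matrix $\Omega(\mathbf j)$ by
\begin{alignat}{2}
 &\Omega_{p,k}=\begin{cases}\mathcal G_{j_p,k}&\text{if }j_p\le M,\\ -\delta_{k,\,M+m+1-j_p}&\text{if }j_p>M,\end{cases}&&1\le p\le\bar s,\\
 &\Omega_{\bar s+l,k}=h_l(\xi_k)-\sum_{j=1}^M\big[h_l(\lambda_j+\tfrac\eta2)+h_l(\lambda_j-\tfrac\eta2)\big]\,\mathcal G_{j,k},\qquad&&1\le l\le\tilde m.\label{extra}
\end{alignat}

\begin{theorem}[Theorem 4.2 of \cite{NicT26}]\label{th-main}
Let $\tau$ be an eigenvalue of $\mathcal T$, and let $Q$, with roots $\lambda_1,\dots,\lambda_M$, solve \eqref{TQ}. Assume (H1) and (H2). For $1\le m\le N$ and $\boldsymbol\epsilon,\boldsymbol{\epsilon'}\in\{1,2\}^m$, the mean value $\moy{\EE}=\bra Q\,\EE\,\ket Q/\moy{Q\,|\,Q}$ is zero if $\tilde m<0$. If $\tilde m\ge0$, then
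\begin{equation}\label{main}
 \moy{\EE}=(-1)^{s+m+(m+1)\tilde m}\left(\frac{\kappa_-e^{\tau_-}}{\sinh\varsigma_-}\right)^{\!\tilde m}\frac1{\gamma_1\cdots\gamma_{\tilde m}}\,
 \sum_{\mathbf j,\boldsymbol\sigma}\ \prod_{p=1}^{\bar s}\sigma_p\ H(\boldsymbol\nu)\ \det_m\Omega(\mathbf j)
\end{equation}
whenever the denominators on the right hand side are non-zero.
\end{theorem}

\begin{proof}
Suppose first that \eqref{generic} holds. By Proposition~\ref{prop-act}, $\EE\Psi_0(\bla)$ lies in the span of the Bethe states with $M+\tilde m$ arguments. This holds for generic $\bla$, hence for all $\bla$. If $\tilde m<0$, this span is annihilated by $\bra Q$, by Proposition~\ref{prop-SP}.

Let $\tilde m\ge0$. We pair \eqref{act-E} with $\bra Q$ and use \eqref{SP}, noting that $W(\nu_p)/W(\lambda_{j_p})=\sigma_p$ by \eqref{Bethe}. Consider the square matrix of size $M+m$ whose columns are labelled by $\lambda_1,\dots,\lambda_{M+m}$, whose first $M+\tilde m$ rows are $[f_k(\lambda_j)/W(\lambda_j)]$, and whose last rows are the unit vectors at the positions $j_{\bar s},\dots,j_1$. Its determinant is $\sgn(\mathbf j)$ times the determinant in \eqref{SP} for $\bmu=\Lambda_{\bar s}$.

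The upper left $M\times M$ block of this matrix is $-\mathcal N$. By \eqref{val1}--\eqref{val2}, the Schur complement of this block has the rows
\begin{equation*}
 \Omega_{\bar s+1},\ \dots,\ \Omega_{m},\ -\Omega_{\bar s},\ \dots,\ -\Omega_1,
\end{equation*}
with the columns in the order $k=m,\dots,1$. Reversing the order of all rows and columns, and then that of the last $\tilde m$ rows, we see that the full determinant is
\begin{equation*}
 (-1)^{\bar s+\tilde m(\tilde m-1)/2}\,\det(-\mathcal N)\,\det\Omega(\mathbf j).
\end{equation*}
The total sign is therefore $(-1)^{s+m+(m+1)\bar s}$. Since $\bar s=m-\tilde m$, this proves \eqref{main}.

It remains to remove the condition \eqref{generic}. The Jacobian matrix of the Bethe equations $\log[-W(\lambda_j)/W(-\lambda_j)]=0$ with respect to $\bla$ is $\mathcal N$. By the implicit function theorem, the roots can be continued to nearby values of $(\eta,\xi_1,\dots,\xi_N)$, and (H2) remains true there. As in Section~\ref{sec-eigen}, $\Psi_0(\bla)$ remains a non-zero eigenvector, with the eigenvalue defined by \eqref{TQ}. By (H1), this eigenvalue stays simple and its spectral projector is continuous. Both the mean value and the right hand side of \eqref{main} are thus continuous, and the theorem follows since \eqref{generic} holds on a dense set.
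\end{proof}

\begin{rem}\label{rem-compare}
To recover the notation of \cite{NicT26}, note that $\zeta_k=\xi_k^{(1)}$, $\zeta_k+\eta=\xi_k^{(0)}$, $y=y_R$ and $\bar s=s+s'$. The Gaudin matrix of \cite{NicT26} is $i\mathcal N$, and
\begin{equation*}
 \frac1{\gamma_1\cdots\gamma_{\tilde m}}=\frac{\Gamma_-^{(2M+\tilde m)}}{\Gamma_-^{(2M)}} .
\end{equation*}
The indices $j_p$ may be allowed to coincide, since $\Omega$ then has two equal rows. Row operations restrict the sum in \eqref{extra} to the roots which have not been deleted. Expanding along the rows with $j_p>M$ then gives the determinant of size $m'$ used in \cite{NicT26}. After these steps, the two formulas agree term by term, apart from the signs discussed in the next remark.
\end{rem}

\begin{rem}
The order of the columns of the reduced determinant is not specified in \cite{NicT26}, whereas \eqref{main} fixes the sign of every term. Moreover, the prefactor printed there contains $(-1)^{(N+1)\tilde m}$, and this dependence on $N$ has to be removed. For instance, for $M=0$, $m=1$ and $(\epsilon'_1,\epsilon_1)=(2,1)$, the formula \eqref{main} gives
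\begin{equation*}
 \moy{\sigma_1^-}=\frac{\varepsilon\,e^{\tau_--\xi_1}}{2\cosh(\theta+(N-1)\eta)},
\end{equation*}
while the printed formula gives $(-1)^{N+1}$ times this value. The sign can be checked directly in the limit $\tau_-=\xi_1=\dots=\xi_N=0$. There $\mathcal T$ is a symmetric matrix, so that $\bra Q$ is the transpose of the product state $\omega_0$, and $\moy{\sigma_1^-}=e^{\eta y_1(0)}/(1+e^{2\eta y_1(0)})$. This agrees with \eqref{main}.
\end{rem}

\section{Conclusion}
\label{sec-concl}

We have derived all the finite-volume elementary blocks of the chain with the gauge invariant boundary condition from the single formula \eqref{act-a}. At $u=\zeta_n$, it gives the rule for removing a site, which replaces the boundary-bulk decomposition and the inverse problem. This rule also explains the form of the operator basis: the shifts in $x_n$ and $\bar x_n$ count the arguments of the Bethe state at the moment when the site $n$ is removed or put back. At generic $u$, the same formula gives the scalar products, and the ratio of the coefficients $\Gamma_-$ comes from the leading coefficients \eqref{f-asym}.

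We have not considered the thermodynamic limit of the blocks or the boundary overlaps, which are also studied in \cite{NicT26}. It would be interesting to know whether the rule for removing a site has an equally simple form for the gauged Bethe states of \cite{NicT22,NicT23}.

\end{document}
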